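\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}{\overline{\varphi}}
\def\phi{\varphi}
\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

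\title{Typical maximizing measures in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximizing measures for the geodesic flow on a complete negatively curved manifold. Riquelme and Velozo proved that such a measure exists when the largest average of the potential exceeds its largest average at infinity. For bounded H\"older potentials we show that this gap confines all maximizing measures to a compact set, that it is an open and dense condition, and that outside a shy set it is also necessary for existence. Our main result is that an open and dense set of potentials have a unique maximizing measure, which is stable and supported on a closed geodesic, and that a prevalent potential either is of this kind or has no maximizing measure. The second alternative is negligible if and only if the manifold is convex cocompact. Thus the Yuan--Hunt conjecture holds for all these flows, while the Hunt--Ott conjecture holds exactly for the convex cocompact ones.
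\end{abstract}

\maketitle

\section{Introduction}

Ergodic optimization asks which invariant measures give the largest average to a prescribed function. Consider a flow $\g=(g_t)_{t\in\R}$ on a metric space $X$, with set of invariant Borel probability measures $\M(\g)$, and a continuous potential $\phi:X\to\R$ that is bounded above. The largest average is
$$\beta(\phi):=\sup_{\mu\in\M(\g)}\int\phi\,d\mu,$$
and a measure attaining it is called \emph{maximizing}. See \cite{j} for a survey.

On a compact space maximizing measures always exist, and for a hyperbolic system and a typical regular potential they are expected to be periodic. Yuan and Hunt \cite{yh} conjectured this in the topological sense. Their conjecture was proved by Contreras \cite{c} for expanding maps, and by Huang, Lian, Ma, Xu and Zhang for hyperbolic maps \cite{hlmxz1} and for Axiom A attractors of flows \cite{hlmxz}. Hunt and Ott \cite{ho} conjectured it in the probabilistic sense, which in a space of functions is expressed by prevalence. After the results of \cite{bz,dlz,gsz}, Hao, Koval and Li \cite{hkl} recently proved this version for Lipschitz potentials on one-sided subshifts of finite type, and announced further work in other settings.

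Without compactness, existence is already a problem. For countable Markov shifts, suitable coercive potentials have maximizing measures supported on a finite alphabet \cite{jmu,bg,bf}. An existence criterion beyond the coercive case is given in \cite{v}, and a density result for periodic optimization in \cite{gg}. For the Gauss map, typical periodic optimization holds among essentially compact potentials but fails in general \cite{hjl}.

Our setting is the following. Let $M$ be a complete connected Riemannian manifold with sectional curvatures at most $-a^2<0$ and non-elementary fundamental group. Let $\g$ be the geodesic flow on $X=T^1M$ and $\Omega$ its non-wandering set. The manifold is \emph{convex cocompact} if $\Omega$ is compact. We assume no lower curvature bound and no finiteness property of $M$. The next quantity was introduced by Riquelme and Velozo \cite{rv}.

\begin{definition}
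We denote by $\beta_\infty(\phi)$ the supremum of $\limsup_n\int\phi\,d\mu_n$ over all sequences $(\mu_n)_n$ in $\M(\g)$ that converge vaguely to zero. If there is no such sequence, $\beta_\infty(\phi)=-\infty$. We say that $\phi$ has a \emph{gap} if $\beta_\infty(\phi)<\beta(\phi)$.
\end{definition}

The main theorem of \cite{rv} is part (1) below, for pinched curvature and ergodic measures. It implies that a potential with a gap has a maximizing measure, but it gives no information on that measure. Part (2) is a non-asymptotic inequality which locates it. A potential is \emph{Dini} if its modulus of continuity $\omega$ is such that $\omega(r)/r$ is integrable near $0$. H\"older potentials are Dini.

\begin{theorem}\label{main:a} Let $\phi$ be uniformly continuous and bounded above.
\begin{enumerate}
\item If a sequence $(\mu_n)_n$ in $\M(\g)$ converges vaguely to a measure $\mu$ of mass $\|\mu\|$, then
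$$\limsup_{n\to\infty}\int\phi\,d\mu_n\le\int\phi\,d\mu+(1-\|\mu\|)\beta_\infty(\phi),$$
where the last term is zero if $\|\mu\|=1$.
\item If $\phi$ is Dini and $\beta_\infty(\phi)<b\le\beta(\phi)$, there is a compact set $K$ such that
$$\int\phi\,d\mu\le\beta(\phi)\,\mu(K)+b\,\mu(X\setminus K)\quad\text{for every }\mu\in\M(\g).$$
\end{enumerate}
In particular, a Dini potential with a gap has maximizing measures, and one compact set supports all of them.
\end{theorem}

We next determine how often the criterion applies, how far it is from being necessary, and which measure it produces. Fix $\alpha\in(0,1]$ and let $C^\alpha$ be the Banach space of bounded $\alpha$-H\"older functions on $X$. No condition is imposed at infinity. Let $\cE\subseteq C^\alpha$ be the set of potentials that have a maximizing measure, and $\cG\subseteq C^\alpha$ the set of those with a gap. Let $\cL$ be the set of \emph{locked} potentials: $\phi\in\cL$ if there is a closed orbit whose invariant measure is the only maximizing measure of every potential in a neighborhood of $\phi$. Shy sets, whose definition is recalled in Section \ref{prelim}, are the infinite-dimensional analogue of Lebesgue null sets, and their complements are called prevalent. The following is our main result.

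\begin{theorem}\label{main:b} For every $M$ as above and every $\alpha\in(0,1]$:
\begin{enumerate}
\item $\cL$ is open and dense in $C^\alpha$, and $\cL\subseteq\cG=\operatorname{int}\cE$.
\item $\cE\setminus\cL$ is shy. Hence a prevalent potential either has no maximizing measure, or has a gap and is locked on a closed orbit.
\end{enumerate}
\end{theorem}

For closed manifolds, part (1) follows from \cite{hlmxz}. As far as we know, part (2) is new even for a closed hyperbolic surface. One should not expect such a result for Dini potentials, since its symbolic analogue fails \cite{jls}. The first alternative in part (2) cannot be omitted, although it is nowhere dense.

\begin{theorem}\label{main:c} If $M$ is convex cocompact, then $\cL$ is prevalent. Otherwise $C^\alpha\setminus\cE$ contains a translate of every compact subset of $C^\alpha$, and so it is not shy.
\end{theorem}

Zero temperature limits are studied in \cite{rv} for potentials that vanish at infinity, and examples are given where they do not converge. Theorem \ref{main:b} shows that such divergence is exceptional in $C^\alpha$.

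\begin{corollary}\label{main:d} Assume also that the curvature is pinched and has bounded first derivatives. If $\phi\in\cG$, then $t\phi$ has a unique equilibrium state $m_{t\phi}$ for all large $t$, and every vague accumulation point of $m_{t\phi}$ as $t\to+\infty$ is a maximizing probability measure. If $\phi\in\cL$, then $m_{t\phi}$ converges to a periodic measure.
\end{corollary}

Theorem \ref{main:b} rests on a counting argument. We show that a potential with a gap and no periodic maximizing measure has infinitely many nearly optimal closed orbits, which we call candidates. A candidate $O$ becomes the best closed orbit after adding a bump that depends only on $O$. For a suitable random potential, adding this bump changes probabilities by a bounded factor. Since the events ``$O$ is the best closed orbit'' are disjoint, the expected number of candidates is finite.

Several ingredients come from earlier work. Closing up long excursions is the method of \cite{rv}. Proposition \ref{prop:approx} is an entropy version, with a rate, of the approximation theorem of Bressaud and Quas \cite{bq}. Splitting an orbit at its closest return comes from \cite{hlmxz1,hlmxz}. Random series with one layer for each scale were used for this problem in \cite{bz}, and perturbations measured in $\ell^1$ also appear in \cite{hkl}. The proof in \cite{hkl} reduces to small entropy and then eliminates several classes of orbits, and we do not use it.

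\medskip
\noindent{\bf Structure of the paper:} Section \ref{prelim} fixes notation and proves a closing lemma. Section \ref{sec:mass} contains the proof of Theorem \ref{main:a} and the study of the set $\cG$. Theorems \ref{main:b} and \ref{main:c} are proved in Section \ref{sec:per}, and Corollary \ref{main:d} in Section \ref{sec:zero}.

\section{Preliminaries}\label{prelim}

\subsection{Geometry}
Write $M=\wt M/\Gamma$ and $\wt X=T^1\wt M$, and let $\pi$ be the footpoint projection. We equip $\wt X$ with the distance
$$\wt d(v,w)=\max_{0\le t\le1}d(\pi g_tv,\pi g_tw),$$
and $X$ with the quotient distance $d$, the minimum of $\wt d$ over lifts. This is at least the distance used in \cite{rv}, so Theorem \ref{main:a} covers all the potentials considered there. We have $\wt d(v,g_tv)=|t|$, and two vectors tangent to the same geodesic with opposite orientations are at distance at least $1$. Fix $x_0\in X$ and let $B_R$ be the closed ball of radius $R$ around $x_0$, which is compact. We use the following standard facts, where $K\subseteq X$ is compact.

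\begin{enumerate}
\item[(G1)] By convexity, the maximum defining $\wt d$ is attained at $t=0$ or $t=1$. As $v\mapsto(\pi v,\pi g_1v)$ is a smooth embedding, $d$ is locally bi-Lipschitz to a Riemannian distance. Hence there is $\Lambda\ge1$ with $d(g_tx,g_ty)\le\Lambda d(x,y)$ for $x\in K$, $y\in X$ and $|t|\le1$.
\item[(G2)] There is $\tau\in(0,1]$ such that every non-trivial element of $\Gamma$ moves every lift of a point of $\pi K$ by at least $2\tau$. Only finitely many closed orbits of bounded length meet $K$.
\item[(G3)] Closed orbits are dense in $\Omega$ and the flow on $\Omega$ is transitive \cite{eb}. Hence, given $\delta>0$, there is $L$ such that for all $x,y\in K\cap\Omega$ there are $w\in X$ and $s\in[1,L]$ with $d(w,x)\le\delta$ and $d(g_sw,y)\le\delta$.
\item[(G4)] Let $c$ be a geodesic line in $\wt M$, let $\sigma:[0,T]\to\wt M$ be a unit speed geodesic, and put $u(t)=\sinh(a\,d(\sigma(t),c))$. Hessian comparison gives $u''\ge a^2u$ where $u>0$. Hence
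$$u(t)\le\frac{u(0)\sinh(a(T-t))+u(T)\sinh(at)}{\sinh(aT)}.$$
\end{enumerate}

\begin{lemma}\label{lem:track} There are $r_0\in(0,1/10]$ and $C_0\ge1$, depending only on $a$, with the following property. Let $v\in\wt X$, $T\ge0$ and $r\le r_0$. If $\pi v$ and $\pi g_{T+1}v$ are within $r$ of a geodesic line $c$, then some unit vector $w$ tangent to $c$ satisfies
$$\wt d(g_tv,g_tw)\le C_0\,r\,e^{-a\min\{t,T-t\}}\quad\text{for }0\le t\le T.$$
If moreover $\wt d(v,w')\le r$ for some $w'$ tangent to $c$, then $w=g_bw'$ with $|b|<1$.
\end{lemma}
\begin{proof}
Put $T'=T+1$. For $t\in[0,T']$ let $c(\theta(t))$ be the point of $c$ nearest to $\pi g_tv$, and let $\rho(t)$ be the distance between them. By (G4), $\rho(t)\le Cre^{-a\min\{t,T'-t\}}$, with $C$ depending only on $a$.

Orient $c$ so that $\theta(T')-\theta(0)\ge T'-2r$. The projection onto $c$ is $1$-Lipschitz, so $q(t)=t-\theta(t)$ is non-decreasing, and it varies by at most $2r$. If $t-s\ge1/2$, it follows that $\theta(t)>\theta(s)$, and the triangle inequality gives $q(t)-q(s)\le\rho(s)+\rho(t)$. With $m=T'/2$, monotonicity then yields
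$$|q(t)-q(m)|\le\rho(t)+\max\{\rho(m-1/2),\rho(m+1/2)\}\quad\text{for all }t\in[0,T'].$$
Take $w=\dot c(-q(m))$. Then $d(\pi g_tv,\pi g_tw)\le\rho(t)+|q(t)-q(m)|\le C_0re^{-a\min\{t,T'-t\}}$ on $[0,T']$, which gives the estimate. The last assertion holds once $(C_0+1)r_0<1$.
\end{proof}

\subsection{Ergodic theory}
Vague convergence means convergence of the integrals of compactly supported continuous functions, or equivalently, for sub-probability measures, of continuous functions vanishing at infinity. Every sequence in $\M(\g)$ has a subsequence converging vaguely to an invariant measure of mass at most $1$. All finite invariant measures are supported on $\Omega$. The norm $\|f\|_\alpha$ is the sum of $\|f\|_\infty$ and the $\alpha$-H\"older constant of $f$.

A \emph{segment} $(x,t)$ is the piece of orbit from $x$ to $g_tx$. A \emph{closed chain} is a cyclic list of segments $\cC=(x_i,t_i)_{i\in\Z/n\Z}$. Its \emph{jumps} are $\delta_i=d(g_{t_{i-1}}x_{i-1},x_i)$, and we write
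$$|\cC|=\sum_it_i,\qquad\int_\cC f=\sum_i\int_0^{t_i}f(g_tx_i)\,dt.$$
A \emph{closed orbit} is a segment $P=(z,p)$ with $p>0$ and $g_pz=z$, up to the choice of starting point. It is \emph{prime} if $p$ is the least period. We denote by $\mu_P$ its invariant probability measure and put $\av(P)=\int\phi\,d\mu_P$.

The next lemma is a form of the Anosov closing lemma. We prove it because the chains we need leave every compact set.

\begin{lemma}\label{lem:close} Given $\tau,\alpha\in(0,1]$, there are $\delta_0>0$ and $C_1\ge1$ with the following property. Let $\cC$ be a closed chain with all $t_i\ge\tau$ and $\delta:=\max_i\delta_i\le\delta_0$. Then there is a closed orbit $P$, cut into consecutive segments $(y_i,s_i)$, such that
\begin{enumerate}
\item $|s_i-t_i|\le C_1\delta\le1/2$, and $d(g_tx_i,g_ty_i)\le C_1\delta e^{-a\min\{t,t_i-t\}}$ for $0\le t\le t_i$;
\item $\left|\int_Pf-\int_\cC f\right|\le C_1\|f\|_\alpha\sum_i\delta_i^\alpha$ for every $f\in C^\alpha$.
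\end{enumerate}
\end{lemma}
\begin{proof}
Lift the chain to $(v_i)_{i\in\Z}$ in $\wt X$, so that $\wt d(g_{t_{i-1}}v_{i-1},v_i)=\delta_i$ and $v_{i+n}=\gamma v_i$ for some $\gamma\in\Gamma$. Put $\sigma_i(t)=\pi g_tv_i$ for $0\le t\le t_i+1$. Given a geodesic line $c$, let $\rho_i$ be the largest distance from a point of $\sigma_i$ to $c$. It is attained at an endpoint.

By (G4), a point of $\sigma_i$ at distance at least $\tau$ from both endpoints is within $G(\rho_i)$ of $c$, where $\sinh(aG(r))=\sinh(ar)/\cosh(a\tau)$. Since $0<G'<1$, there is $\kappa\in(0,1)$ with $G(r)\le r-\kappa\min\{r,1\}$. The endpoints of $\sigma_i$ are within $\delta_i$ of $\sigma_{i-1}(t_{i-1})$ and within $\delta_{i+1}$ of $\sigma_{i+1}(1)$, respectively, and these are points of the kind just described. Therefore
\begin{equation}\label{eq:rec}
\rho_i\le\max\{G(\rho_{i-1}),G(\rho_{i+1})\}+\delta_i+\delta_{i+1}.
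\end{equation}

Let $c_N$ be a line through $\sigma_{-N}(0)$ and $\sigma_N(t_N+1)$. For this line, the same reasoning shows that $\rho^*=\max_{|i|\le N}\rho_i$ satisfies $\rho^*\le G(\rho^*)+2\delta$. So $\rho^*\le2\delta/\kappa<1$, provided $2\delta_0<\kappa$. A subsequence of $(c_N)_N$ converges to a line $c$ for which $\rho_i\le2\delta/\kappa$ for all $i\in\Z$. Iterating \eqref{eq:rec} for this line, we get
$$\rho_i\le r_i:=2\sum_{k\ge0}(1-\kappa)^k\max_{|j-i|\le k+1}\delta_j.$$
The sequence $(r_i)_i$ is $n$-periodic and $r_i\le2\delta/\kappa$. By subadditivity of $r\mapsto r^\alpha$,
\begin{equation}\label{eq:sumr}
\sum_{i=1}^nr_i^\alpha\le2\sum_{k\ge0}(2k+3)(1-\kappa)^{k\alpha}\sum_{j=1}^n\delta_j^\alpha.
\end{equation}

For $\delta_0$ small, Lemma \ref{lem:track} gives vectors $w_i$ tangent to $c$ with
\begin{equation}\label{eq:wi}
\wt d(g_tv_i,g_tw_i)\le C_0r_ie^{-a\min\{t,t_i-t\}}\quad\text{for }0\le t\le t_i.
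\end{equation}
Then $\wt d(g_{t_i}w_i,w_{i+1})\le C_0(r_i+r_{i+1})+\delta_{i+1}\le\tau/2$. Hence $w_{i+1}=g_{s_i}w_i$, where $s_i\ge\tau/2$ and $|s_i-t_i|\le C_0(r_i+r_{i+1})+\delta_{i+1}$. It follows that $c$ is at finite Hausdorff distance from the $\gamma$-invariant set $\bigcup_i\sigma_i$, so $\gamma c=c$. We may thus choose the vectors in \eqref{eq:wi} so that $w_{i+n}=\gamma w_i$. Their projections $y_i$ define $P$, and (1) holds. Finally,
$$\left|\int_0^{s_i}f(g_ty_i)\,dt-\int_0^{t_i}f(g_tx_i)\,dt\right|\le\|f\|_\alpha\Big(|s_i-t_i|+\frac{2(C_0r_i)^\alpha}{a\alpha}\Big),$$
and (2) follows from \eqref{eq:sumr}.
\end{proof}

Note that $P$ lies within distance $1$ of the chain, and that (2) with $f=1$ compares $|P|$ with $|\cC|$. Since $\av(P)\le\beta(\phi)$, every chain as in the lemma satisfies
\begin{equation}\label{eq:PL}
\int_\cC(\phi-\beta(\phi))\le2C_1\|\phi\|_\alpha\sum_i\delta_i^\alpha\quad\text{for }\phi\in C^\alpha.
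\end{equation}
Closing long recurrent segments of points typical for ergodic measures, we also obtain
\begin{equation}\label{eq:supP}
\beta(\phi)=\sup_P\av(P)\quad\text{for }\phi\in C^\alpha.
\end{equation}

\subsection{Prevalence}
A Borel set $S\subseteq C^\alpha$ is \emph{shy} if there is a compactly supported Borel probability measure $\nu$ on $C^\alpha$ with $\nu(S-\phi)=0$ for every $\phi\in C^\alpha$. Subsets of such sets are also called shy. Shy sets have empty interior, and a countable union of shy sets is shy \cite{hsy}. A Borel set that meets each line parallel to a fixed vector in at most one point is shy, as one sees by taking for $\nu$ the Lebesgue measure on a segment.

\section{Escape of mass and maximizing measures}\label{sec:mass}

In the next two lemmas $\phi$ is uniformly continuous and bounded above, with modulus of continuity $\omega$.

\begin{lemma}\label{lem:seg} Given $R>0$ and $\e>0$, there is $C$ with the following property. If $T\ge1$ and $x,g_Tx\in B_R\cap\Omega$, there is a closed orbit $P=(y,s)$ with $T\le s\le T+C$ and $d(g_tx,g_ty)\le1$ for $0\le t\le T$, such that
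$$\int_0^T\phi(g_tx)\,dt\le\int_P\phi+\e T+C.$$
If $\phi$ is Dini, the same holds with $\e=0$.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. By (G3), a segment of length in $[1,L]$ completes $(x,T)$ to a closed chain with jumps at most $\delta$. Lemma \ref{lem:close}(1) gives $P=(y,s)$ with $T\le s\le T+L+1$. For $t\in[T,s]$ the point $g_ty$ stays in a fixed compact set, where $\phi$ is bounded. On $[0,T]$ the integrals of $\phi$ along the two orbits differ by at most $\omega(C_1\delta)T$, which is at most $\e T$ if $\delta$ is small. They also differ by at most $2\int_0^\infty\omega(C_1\delta e^{-at})\,dt$, which is finite if $\phi$ is Dini.
\end{proof}

An \emph{excursion} from $B_R$ is a segment $(x,T)$ in $\Omega$ whose endpoints lie in $B_R$ and whose other points do not.

\begin{lemma}\label{lem:exc} Let $b>\beta_\infty(\phi)$. For every large enough $R$ the following hold.
\begin{enumerate}
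\item If $\mu\in\M(\g)$ and $\mu(B_R)=0$, then $\int\phi\,d\mu\le b$.
\item Given $A\ge0$, there is $L>0$ such that $\int_0^T(\phi(g_tx)-b)\,dt\le-A$ for every excursion $(x,T)$ from $B_R$ with $T>L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\e>0$ with $b-2\e>\beta_\infty(\phi)$. There is $R_0$ such that $\mu(B_{R_0})\le1/R_0$ implies $\int\phi\,d\mu\le b-2\e$. Otherwise a sequence converging vaguely to zero would contradict the definition of $\beta_\infty(\phi)$. Let $R\ge R_0+1$. Then (1) holds.

For an excursion $(x,T)$, the orbit $P$ of Lemma \ref{lem:seg} spends time at most $C$ in $B_{R_0}$. So $\av(P)\le b-2\e$ when $T$ is large, and then $\int_0^T\phi(g_tx)\,dt\le(b-\e)T+C'$, with $C'$ independent of the excursion. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:a}]
Write $\beta=\beta(\phi)$ and fix $b>\beta_\infty(\phi)$. Take $R$, $A$ and $L$ as in Lemma \ref{lem:exc}. In the Dini case, Lemma \ref{lem:seg} allows us to choose $A$ so that the integral of $\phi-\beta$ is at most $A$ on every segment in $\Omega$ with both endpoints in $B_R$.

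Let $E$ be the set of $x\in\Omega$ whose orbit avoids $B_R$ during some closed time interval of length $L$ containing $0$. It is open in $\Omega$, and $\Omega\setminus B_{R+L}\subseteq E\subseteq\Omega\setminus B_R$. We claim that every $\nu\in\M(\g)$ satisfies
\begin{equation}\label{eq:E1}
\int_E(\phi-b)\,d\nu\le0,
\end{equation}
and that in the Dini case
\begin{equation}\label{eq:E2}
\int\phi\,d\nu\le\beta-(\beta-b)\,\nu(E).
\end{equation}

We may assume that $\nu$ is ergodic. If almost every orbit avoids $B_R$, then $\nu(E)=1$ and both inequalities follow from Lemma \ref{lem:exc}(1). Otherwise a typical orbit visits $B_R$ at arbitrarily large times. Between two visits, the times it spends in $E$ form finitely many excursions of length greater than $L$, say $k$ of them. On each one the integral of $\phi-b$ is at most $-A\le0$, so Birkhoff's theorem gives \eqref{eq:E1}. In the Dini case, the integral of $\phi-\beta$ is at most $A$ on each of the $k+1$ complementary segments. Hence the integral of $\phi-\beta+(\beta-b)1_E$ between the two visits is at most $A$, and Birkhoff's theorem gives \eqref{eq:E2}.

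Part (2) follows from \eqref{eq:E2}, with $K=B_{R+L}$. For part (1), consider the cut-off functions
$$\chi_R(x)=\min\{1,(R+1-d(x,x_0))^+\},$$
and put $S=\sup(\phi-b)^+$ and $\psi=\chi_{R-1}(\phi-b)+(\chi_{R+L}-\chi_{R-1})S$. The function $\psi$ is continuous, has compact support, and dominates $(\phi-b)1_{\Omega\setminus E}$ on $\Omega$. By \eqref{eq:E1},
$$\limsup_{n\to\infty}\int(\phi-b)\,d\mu_n\le\int\psi\,d\mu\le\int_{B_{R-1}}(\phi-b)\,d\mu+S\,\mu(X\setminus B_{R-1}).$$
Letting $R\to\infty$ and then $b\downarrow\beta_\infty(\phi)$ proves (1).

Finally, suppose that $\phi$ has a gap. Take $\mu_n$ with $\int\phi\,d\mu_n\to\beta$, converging vaguely to some $\mu$. By (1), $\beta\le\|\mu\|\beta+(1-\|\mu\|)\beta_\infty(\phi)$. So $\|\mu\|=1$, and by (1) again $\mu$ is maximizing. In the Dini case, (2) with $b<\beta$ shows that every maximizing measure is supported on $K$.
\end{proof}

If $\Omega$ is compact, then $\beta_\infty\equiv-\infty$ and $\cG=C^\alpha$. Conversely, suppose that no sequence in $\M(\g)$ converges vaguely to zero. Theorem \ref{main:a}(2) with $\phi=0$ and $b=-1$ puts all closed orbits in one compact set, so $\Omega$ is compact by (G3). Therefore, if $M$ is not convex cocompact, $\beta_\infty$ is finite on $C^\alpha$. Like $\beta$, it is then $1$-Lipschitz for the uniform norm. Adding a function that vanishes at infinity does not change $\beta_\infty$.

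\begin{proposition}\label{prop:gap} The set $\cG$ is open and dense, it is the interior of $\cE$, and $\cE\setminus\cG$ is shy. If $M$ is not convex cocompact, then $C^\alpha\setminus\cE$ contains a translate of every compact subset of $C^\alpha$.
\end{proposition}
\begin{proof}
We may assume that $M$ is not convex cocompact. The function $\operatorname{gap}=\beta-\beta_\infty$ is continuous and non-negative on $C^\alpha$, so $\cG$ is open. For $\e>0$ we have $\|\e\chi_R\|_\alpha\le2\e$, and $\operatorname{gap}(\phi+\e\chi_R)\to\operatorname{gap}(\phi)+\e$ as $R\to\infty$. So $\cG$ is dense.

Let $\psi_0=1/(1+d(\cdot,x_0))$. Integrating against a maximizing measure shows that
\begin{equation}\label{eq:push}
\phi\in\cE\quad\Longrightarrow\quad\phi+t\psi_0\in\cG\ \text{ for all }t>0.
\end{equation}
If $\phi\in\operatorname{int}\cE$, then $\phi-t\psi_0\in\cE$ for small $t>0$, so $\phi\in\cG$. As $\cG\subseteq\cE$, this proves $\cG=\operatorname{int}\cE$. Also by \eqref{eq:push}, $\cE\setminus\cG$ is contained in the Borel set of $\phi\notin\cG$ such that $\phi+\psi_0/n\in\cG$ for all $n\ge1$. Since $t\mapsto\operatorname{gap}(\phi+t\psi_0)$ is non-decreasing, this set meets each line parallel to $\psi_0$ at most once. Hence it is shy.

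Now let $\cK\subseteq C^\alpha$ be compact, with $\operatorname{gap}\le\e$ on $\cK$ for some $\e>0$. We claim that $\operatorname{gap}\le\e/2$ on $\cK-\e\chi_R$ for some $R$. The open sets $\{\phi:\operatorname{gap}(\phi-\e\chi_R)<\e/2\}$ increase with $R$, so it suffices to show that they cover $\cK$. If $\operatorname{gap}(\phi)<\e/2$, then $\phi$ belongs to all of them. Otherwise, apply Theorem \ref{main:a}(2) with $b=\beta_\infty(\phi)+\e/4$. For $B_R\supseteq K$ it gives $\int\phi\,d\mu\le b+\e\int\chi_R\,d\mu$ for all $\mu$, that is, $\operatorname{gap}(\phi-\e\chi_R)\le\e/4$. This proves the claim.

Iterating the claim, we find $\psi=\sum_{k\ge0}2^{-k}\e\chi_{R_k}\in C^\alpha$ such that $\operatorname{gap}$ vanishes on $\cK-\psi$. By \eqref{eq:push}, the set $\cK-\psi-\psi_0$ is disjoint from $\cE$.
\end{proof}

\section{Periodic maximizing measures}\label{sec:per}

For an integer $R\ge1$, let $\cG_R$ be the closed set of $\phi\in C^\alpha$ such that $\|\phi\|_\alpha\le R$ and
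\begin{equation}\label{eq:GR}
\beta(\phi)-\int\phi\,d\mu\ge\frac1R\,\mu(X\setminus B_R)\quad\text{for all }\mu\in\M(\g).
\end{equation}
By Theorem \ref{main:a}(2), $\cG=\bigcup_R\cG_R$. Let $\cP\subseteq C^\alpha$ be the set of potentials that have some periodic maximizing measure. It is a countable union of closed sets. We will prove that $\cP\setminus\cL$ and all the sets $\cG_R\setminus\cP$ are shy.

Fix $R$. From now on $C$ and $c$ denote positive constants that depend only on $M$, $x_0$, $\alpha$ and $R$, and may change from line to line. Take $\Lambda$ and $\tau$ from (G1) and (G2) for $K=B_{R+2}$, and $\delta_0$ from Lemma \ref{lem:close} for this $\tau$.

Let $\cO_R$ be the set of prime closed orbits contained in $B_{R+1}$. The lifts of $O\in\cO_R$ form a locally finite family of disjoint orbits in $\wt X$, so the least distance between two of them is attained and positive. Let $\Delta_O$ be the minimum of this distance and $\Delta_0:=\min\{\tau,r_0,\delta_0\}$. Define
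$$V_O=\Big\{x\in X:d(x,O)\ge\frac{\Delta_O}{2\Lambda}\Big\},\qquad k_O=\log\Big(3+\frac{|O|}{\Delta_O}\Big),\qquad\lambda_O=\frac{\Delta_O^\alpha}{|O|\,k_O^5}.$$
Since $|O|\ge2\tau$ and $\Delta_O\le1$, we have
\begin{equation}\label{eq:kO}
k_O\ge1,\qquad\lambda_O\le C,\qquad\log(1/\lambda_O)\le Ck_O,\qquad\log(1/\Delta_O)\le Ck_O.
\end{equation}

\begin{definition} An orbit $O\in\cO_R$ is a \emph{candidate} for $\phi$ if every closed orbit $P$, prime or not, satisfies
$$\int_P(\phi-\av(O))\le\lambda_O\,(|P|-|O|)^+.$$
\end{definition}

Thus no shorter orbit is better than a candidate, and a longer orbit gains at most $\lambda_O$ for each additional unit of length.

\subsection{Comparison with a closed orbit}
We first isolate the parts of a closed orbit that follow $O$ very closely.

\begin{lemma}\label{lem:cores} Let $O\in\cO_R$ and $T\ge1$, and let $P=(z,p)$ be a closed orbit that is not a multiple of $O$. Then $\mu_P(V_O)>0$, and there are $N\ge0$ disjoint closed intervals in $\R/p\Z$, called cores, with complement $J$, such that
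\begin{enumerate}
\item each core has length at least $1$, and if $N\ge1$ each component of $J$ has length at least $2$;
\item $N\le|J|\le2Tp\,\mu_P(V_O)$;
\item for each core $I$ there is a segment $(g_ty)_{t\in I}$ in $O$, possibly making several turns, with
$$\sup_{t\in I}d(g_tz,g_ty)\le C_0e^{-aT}\quad\text{and}\quad\int_Id(g_tz,g_ty)^\alpha\,dt\le Ce^{-a\alpha T}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=\{t\in\R/p\Z:d(g_tz,O)\ge\Delta_O/2\}$. The open $\Delta_O/2$-neighborhoods of the lifts of $O$ are disjoint. So during any time interval that avoids $W$, a lift of $P$ stays within $\Delta_O/2$ of a single lift of $O$. If $W$ were empty the two lifts would coincide, so $W\ne\emptyset$. By (G1), $g_tz\in V_O$ for every $t$ in the $1$-neighborhood $W_1$ of $W$. Hence $0<|W_1|\le p\,\mu_P(V_O)$.

The cores are the intervals $[u+T,u'-T]$, where $(u,u')$ runs over the components of the complement of $W$ of length at least $2T+1$. Then (1) holds, and it implies $N\le|J|$. A component of length $l$ contributes at most $\min\{l,2T+1\}$ to $|J|$, and it contributes $\min\{l,2\}$ to $|W_1|$. This gives (2). Lemma \ref{lem:track} provides $y\in O$ with $d(g_tz,g_ty)\le C_0e^{-a\min\{t-u,u'-t\}}$ on $[u,u']$, which gives (3).
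\end{proof}

The first consequence is a flow version of a known stability property of periodic maximizing measures (compare \cite{yh,bz}). Put $\rho_O=\min\{1,d(\cdot,O)\}$.

\begin{proposition}\label{prop:lock} If $\mu_O$ maximizes $\phi\in C^\alpha$, then $\phi-t\rho_O\in\cL$ for all $t>0$. The set $\cP\setminus\cL$ is shy.
\end{proposition}
\begin{proof}
Choose $R$ with $O\in\cO_R$. Let $h\in C^\alpha$ and apply Lemma \ref{lem:cores} with $T=1$. The integral of $h-\overline h(O)$ over a full turn of $O$ is zero, so each core contributes at most $C(1+|O|)\|h\|_\alpha$ to $\int_P(h-\overline h(O))$. The set $J$ contributes at most $2\|h\|_\infty|J|$. As $\rho_O\ge\Delta_O/(2\Lambda)$ on $V_O$, there is a constant $C_O$ such that
$$\int h\,d\mu-\overline h(O)\le C_O\|h\|_\alpha\int\rho_O\,d\mu$$
for every periodic measure $\mu$. By \eqref{eq:supP} applied to $h-C_O\|h\|_\alpha\rho_O$, this holds for all $\mu\in\M(\g)$. So if $C_O\|h\|_\alpha<t$, the only maximizing measure of $\phi-t\rho_O+h$ is $\mu_O$.

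It follows that the Borel set of $\phi\notin\cL$ that are maximized by $\mu_O$ meets each line parallel to $\rho_O$ at most once, and so it is shy. There are only countably many prime closed orbits.
\end{proof}

For a candidate the constant is much better: it is of order $\lambda_Ok_O$.

\begin{proposition}\label{prop:surgery} There is a constant $C_2$ such that, if $\|\phi\|_\alpha\le R$ and $O\in\cO_R$ is a candidate for $\phi$, then every closed orbit $P$ satisfies
$$\av(P)\le\av(O)+C_2\,\lambda_Ok_O\,\mu_P(V_O).$$
\end{proposition}
\begin{proof}
We may assume that $P$ is not a multiple of $O$. By \eqref{eq:kO} we can choose $T\in[1,Ck_O]$ with $e^{-a\alpha T}\le\lambda_O$ and $C_0e^{-aT}\le\delta_0$. Apply Lemma \ref{lem:cores} and put $f=\phi-\av(O)$. By part (2) of that lemma, it suffices to prove that $\int_Pf\le C\lambda_O(|J|+N)$. If $N=0$, then $|J|=|P|$ and this follows from the definition of a candidate.

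Suppose that $N\ge1$. Replace each core by the segment of $O$ that it follows. We obtain a closed chain $\cC$ with $2N$ jumps, each at most $C_0e^{-aT}$, and
$$\int_Pf\le\int_\cC f+CN\lambda_O.$$
Call \emph{detour} a portion of $\cC$ that consists of a jump off $O$, the segment given by a component of $J$, the jump back to $O$, and the next unit of time along $O$. Each of the $N$ detours starts and ends at a point of $O$. These points cut $O$ into elementary arcs.

Consider the directed multigraph whose vertices are these points and whose edges are the elementary arcs and the detours. The chain $\cC$ is a closed walk in this graph, and it uses each detour exactly once. Decompose the walk into simple cycles. A simple cycle without detours is one turn of $O$, and the integral of $f$ on it is zero.

Let $\cC'$ be one of the cycles with $n\ge1$ detours, and let $l$ be the total length of the corresponding components of $J$. Joining consecutive arcs of $O$, we view $\cC'$ as a closed chain with $2n$ segments, all of length at least $1$. The $\alpha$-th powers of its jumps add up to at most $Cn\lambda_O$. Since it uses each elementary arc at most once, $|\cC'|\le|O|+l+n$. Lemma \ref{lem:close} gives a closed orbit $P'$ with $|P'|\le|O|+l+Cn$ and
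$$\int_{\cC'}f\le\int_{P'}f+Cn\lambda_O\le\lambda_O(l+Cn)+Cn\lambda_O,$$
where the last step uses that $O$ is a candidate. Summing over the cycles gives $\int_\cC f\le C\lambda_O(|J|+N)$.
\end{proof}

\subsection{Existence of candidates}
Fix $\phi\in\cG_R$ and write $\beta=\beta(\phi)$. For a closed orbit $P$ and for large $L$, define
$$F(P)=\int_P(\beta-\phi)\ge0,\qquad\Phi(L)=\min\{F(P):P\subseteq B_{R+2},\ |P|\le L\}.$$
The minimum is over a finite set, and $\Phi$ is non-increasing.

\begin{proposition}\label{prop:approx} With the convention $\log(1/0)=+\infty$, we have
$$\limsup_{L\to\infty}\frac{\log(1/\Phi(L))}{\log L\,\log\log L}=+\infty.$$
\end{proposition}
\begin{proof}
Let $\mu$ be an ergodic maximizing measure and $Z$ its support. By \eqref{eq:GR}, $Z\subseteq B_R$.

\smallskip
\emph{Step 1. Every closed chain $\cC$ in $Z$ with all $t_i\ge1$ and all $\delta_i<\delta_0$ satisfies}
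\begin{equation}\label{eq:rev}
\int_\cC(\beta-\phi)\le C\sum_i\delta_i^\alpha.
\end{equation}
We use a form of Atkinson's recurrence lemma \cite{at}. Given $x\in Z$ and $\e,T>0$, let $B$ be the closed $\e$-ball around $x$ in $Z$. We claim that some segment of length at least $T$ with both endpoints in $B$ has integral of $\phi-\beta$ at least $-\e$. Suppose not, and take a $\mu$-typical $y\in B$. Put $s_0=0$, and let $s_{j+1}$ be the first time $s\ge s_j+T$ with $g_sy\in B$. Up to time $s_j$ the orbit spends time at most $jT$ in $B$, and the integral of $\phi-\beta$ is less than $-j\e$. Birkhoff's theorem gives $\int(\phi-\beta)\,d\mu\le-\e\mu(B)/T<0$, a contradiction.

Apply the claim with $x=x_i$ and $T=t_i+1$, and remove the first $t_i$ units of time from the resulting segment. As $\e\to0$, what remains starts at distance $o(1)$ from $g_{t_i}x_i$ and ends at distance $o(1)$ from $x_i$. The integral of $\phi-\beta$ on it is at least $\int_0^{t_i}(\beta-\phi(g_tx_i))\,dt-o(1)$. In reversed cyclic order these segments form a closed chain with jumps $\delta_i+o(1)$. Now \eqref{eq:PL} gives \eqref{eq:rev}.

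\smallskip
\emph{Step 2. A short cycle.} Let $\cA$ be a finite Borel partition of $Z$ into sets of diameter at most $r=\min\{r_0,\tau/2\}$. Put $\cA_n=\bigvee_{k=0}^{n-1}g_{-k}\cA$, and let $H_n$ be its entropy with respect to $\mu$. Consider the directed graph whose vertices are the atoms of $\cA_n$ of positive measure, with an edge $U\to U'$ when $\mu(U\cap g_{-n}U')>0$. Every vertex has an outgoing edge, so there is a cycle. We claim that the length $m$ of a shortest cycle satisfies
\begin{equation}\label{eq:girth}
\log m\le2+2H_n-H_{2n}.
\end{equation}
Since $H_{2n}\le2H_n$, we may assume that $q=m-1\ge1$. Let $(U_1,\dots,U_q)$ be the stationary Markov chain whose consecutive pairs have law $\mu(U\cap g_{-n}U')$. Its entropy is $H_n+(q-1)(H_{2n}-H_n)\ge q(H_{2n}-H_n)$.

Almost surely the $U_i$ are distinct and span a subgraph with no cycles. Such a subgraph has at most one path through all its vertices, so the set $\{U_1,\dots,U_q\}$ determines their order. Hence applying an independent uniform permutation to the $q$ entries raises the entropy by exactly $\log q!$. Each entry of the permuted vector has entropy $H_n$. Therefore $q(H_{2n}-H_n)+\log q!\le qH_n$. Since $q!\ge(q/e)^q$ and $m\le2q$, we get \eqref{eq:girth}.

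For $n=2^k$, the non-negative numbers $(2H_n-H_{2n})/(2n)$ form a telescoping series in $k$, with sum at most $H_1$. As $\sum1/k$ diverges, \eqref{eq:girth} shows that
\begin{equation}\label{eq:subseq}
\log m=o(n/\log n)\quad\text{along some sequence }n\to\infty.
\end{equation}

\smallskip
\emph{Step 3. Closing the cycle.} Let $(U_j)_{j\in\Z/m\Z}$ be a shortest cycle and pick $z_j\in U_j\cap g_{-n}U_{j+1}$. Then $d(g_{n+k}z_{j-1},g_kz_j)\le r$ for $0\le k<n$. Choose lifts $v$ of $g_nz_{j-1}$ and $w'$ of $z_j$ with $\wt d(v,w')\le r$. By induction, $\wt d(g_kv,g_kw')\le r$ for $0\le k<n$. Indeed, the inequality for $k-1$ puts $\pi g_kv$ within $r$ of $\pi g_kw'$, and then by (G2) no other lift of $g_kz_j$ is within $r$ of $g_kv$.

Put $n'=(n-1)/2$. Lemma \ref{lem:track} with $T=n-1$ gives $|b_j|<1$ such that
$$d(g_{n+n'}z_{j-1},g_{n'+b_j}z_j)\le C_0e^{-an'}.$$
So the segments $(g_{n'+b_j}z_j,\,n-b_j)$ form a closed chain in $Z$ with $m$ jumps, each at most $C_0e^{-an'}$. For large $n$, Lemma \ref{lem:close} and \eqref{eq:rev} give a closed orbit $P\subseteq B_{R+1}$ with $|P|\le L:=3mn$ and $F(P)\le Cme^{-a\alpha n/2}$. Along the sequence \eqref{eq:subseq} we have $\log L\log\log L=o(n)$, while $\log(1/\Phi(L))\ge a\alpha n/2-o(n)$.
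\end{proof}

\begin{proposition}\label{prop:cand} Every $\phi\in\cG_R\setminus\cP$ has infinitely many candidates in $\cO_R$.
\end{proposition}
\begin{proof}
We choose a scale at which $\Phi$ drops sharply, and then minimize with a penalty on length.

\smallskip
\emph{Step 1. The scale.} As $\phi\notin\cP$, the function $\Phi$ is positive. Put $L_j=(10/9)^j$ and $u_j=\log(1/\Phi(L_j))$. This sequence is non-decreasing, and $\limsup_ju_j/(j\log j)=+\infty$ by Proposition \ref{prop:approx}. Hence $u_j/\log u_j-6j$ is unbounded above. So for infinitely many $j$ it is positive and larger than at $j-1$. For large such $j$ we have $u_j\ge j$ and $u_{j-1}\le u_j-6\log u_j$. Fix one of them, and write $L=L_j$, $u=u_j$ and $\eta=\Phi(L)=e^{-u}$. Then
\begin{equation}\label{eq:drop}
L\le e^u\qquad\text{and}\qquad\Phi(0.9L)\ge u^6\eta.
\end{equation}

\smallskip
\emph{Step 2. The orbit.} Put $\lambda=\eta/(0.9L)$ and consider, on all closed orbits, the quantity
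$$Q(P)=\beta-\av(P)+10\lambda|P|/L.$$
By \eqref{eq:drop}, an orbit that realizes $\Phi(L)$ has length greater than $0.9L$, so it has $Q\le11\lambda$. Any $P$ with $Q(P)\le11\lambda$ satisfies
$$|P|\le1.1L,\qquad\beta-\av(P)\le11\lambda,\qquad F(P)\le14\eta.$$
For large $j$, \eqref{eq:GR} shows that such a $P$ meets $B_R$ and spends time at most $1$ outside it. Hence $P\subseteq B_{R+1}$, and there are finitely many such orbits. So $Q$ has a minimizer $O$. It is prime, and thus $O\in\cO_R$. By \eqref{eq:drop} again, $|O|>0.9L$, so we obtain infinitely many orbits as $j$ varies.

For every closed orbit $P$, the minimality of $O$ and the bound $\av(P)\le\beta$ give
$$\av(P)-\av(O)\le\min\{10\lambda(|P|-|O|)/L,\ 11\lambda\}.$$
Multiply by $|P|$, using the first bound if $|P|\le2|O|$ and the second otherwise. We get
$$\int_P(\phi-\av(O))\le22\lambda\,(|P|-|O|)^+.$$
It remains to prove that $22\lambda\le\lambda_O$.

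\smallskip
\emph{Step 3. The separation.} We claim that
\begin{equation}\label{eq:sep}
\Delta_O^\alpha\ge c\,u^6\eta.
\end{equation}
If $\Delta_O=\Delta_0$, this holds because $u^6e^{-u}$ is bounded. Otherwise two different lifts of $O$ are at distance $\Delta_O$. So there are a lift $v$ of a point $x\in O$, a time $s\in[0,|O|/2]$ and a non-trivial $\gamma\in\Gamma$ with $\wt d(g_sv,\gamma v)=\Delta_O$. By (G2), $2\tau\le s+\Delta_O$, so $s\ge\tau$.

Each of the segments $(x,s)$ and $(g_sx,|O|-s)$ is therefore a closed chain to which Lemma \ref{lem:close} applies, with a single jump of size at most $\Delta_O$. Applying \eqref{eq:PL} to the second one, we get
$$\int_0^s(\beta-\phi(g_tx))\,dt\le F(O)+C\Delta_O^\alpha.$$
Closing the first one gives an orbit $P'\subseteq B_{R+2}$ with $|P'|\le0.55L+1\le0.9L$ and $F(P')\le14\eta+C\Delta_O^\alpha$. By \eqref{eq:drop}, $F(P')\ge u^6\eta$. This proves \eqref{eq:sep} for large $j$.

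From \eqref{eq:sep} and $|O|\le1.1e^u$ we get $k_O\le Cu$. Hence $\lambda_O\ge c\,u\eta/L$, which exceeds $22\lambda$ when $j$ is large.
\end{proof}

\subsection{Random potentials}
We need partitions of unity whose elements are thin across the flow but long along it.

\begin{lemma}\label{lem:bumps} Let $D=\dim X-1$. For each $n\ge1$ there is a family $(\psi_j)_{j\in I_n}$ of at most $C2^{Dn}$ non-negative Lipschitz functions such that
\begin{enumerate}
\item $\sum_{j\in I_n}\psi_j\le1$ on $X$, with equality on $B_{R+1}$;
\item $\big\|\sum_{j\in I_n}c_j\psi_j\big\|_\alpha\le C2^{\alpha n}\max_j|c_j|$ for all real $c_j$;
\item for each $O\in\cO_R$, at most $C|O|$ of these functions are not identically zero on $O$, and each of those vanishes outside the $C2^{-n}$-neighborhood of $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose finitely many smooth flow boxes $\Psi_i:(-2\theta_i,2\theta_i)\times(-2,2)^D\to X$, with $\Psi_i(t,w)=g_t\Psi_i(0,w)$, such that the sets $\Psi_i((-\theta_i,\theta_i)\times(-1,1)^D)$ cover $B_{R+1}$. Take smooth functions $\kappa_i\ge0$ compactly supported in these sets, with $\sum_i\kappa_i\le1$ and equality on $B_{R+1}$. Put $\zeta(w)=\prod_{k=1}^D(1-|w_k|)^+$. For $j=(i,m)$ with $m\in\Z^D\cap[-2^n,2^n]^D$, define
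$$\psi_j(\Psi_i(t,w))=\kappa_i(\Psi_i(t,w))\,\zeta(2^nw-m),$$
and extend it by zero.

The integer translates of $\zeta$ add up to $1$, which gives (1). By (G1), the function in (2) has Lipschitz constant at most $C2^n\max_j|c_j|$. It is also bounded by $\max_j|c_j|$, and (2) follows.

The orbit $O$ meets the $i$-th box in disjoint plaques $\{w=\mathrm{const}\}$ of length $4\theta_i$, so there are at most $|O|/(4\theta_i)$ of them. On each plaque at most $2^D$ of the functions $\psi_{(i,m)}$ are non-zero. If $\psi_{(i,m)}$ is non-zero at $\Psi_i(t_0,w_0)\in O$ and at $\Psi_i(t,w)$, then $|w-w_0|_\infty\le2^{1-n}$. So $\Psi_i(t,w)$ is within $C2^{-n}$ of $\Psi_i(t,w_0)\in O$. This proves (3).
\end{proof}

\begin{proposition}\label{prop:shy} The set $\cG_R\setminus\cP$ is shy.
\end{proposition}
\begin{proof}
Let $I$ be the disjoint union of the sets $I_n$, and write $n(j)=n$ for $j\in I_n$. Let $\PP$ be the product measure on $[0,\infty)^I$ whose factors have density $e^{-x}$. If $s\in[0,\infty)^I$ has finitely many non-zero entries, then
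\begin{equation}\label{eq:shift}
\PP(A+s)=e^{-\sum_js_j}\,\PP(A)\quad\text{for every Borel set }A.
\end{equation}
For $k\ge1$ let $\Xi_k$ be the compact set of $\xi$ with $\xi_j\le k\,n(j)$ for all $j$, and put $\Xi=\bigcup_k\Xi_k$. We have $\PP(\Xi_D)>0$, because $\sum_n2^{Dn}e^{-Dn}<\infty$. For $\xi\in\Xi$ define
$$f_\xi=\sum_{n\ge1}2^{-\alpha n}n^{-3}\sum_{j\in I_n}\xi_j\psi_j.$$
By Lemma \ref{lem:bumps}(2), the series converges in $C^\alpha$, uniformly on each $\Xi_k$. So $\xi\mapsto f_\xi$ is continuous on each $\Xi_k$. Let $\nu$ be the image under this map of $\PP$ conditioned on $\Xi_D$. It is a compactly supported probability measure on $C^\alpha$.

Fix $\phi\in C^\alpha$. For $O\in\cO_R$ consider the Borel set
$$A_O=\{\xi\in\Xi:\phi+f_\xi\in\cG_R\text{ and }O\text{ is a candidate for }\phi+f_\xi\}.$$
We will show that $\sum_O\PP(A_O)<\infty$.

Let $n\ge1$ be the least integer for which the radius $C2^{-n}$ in Lemma \ref{lem:bumps}(3) is less than $\Delta_O/(2\Lambda)$. Then $2^n\le C/\Delta_O$, and $n\le Ck_O$ by \eqref{eq:kO}. Let $I_O$ be the set of $j\in I_n$ such that $\psi_j$ is not identically zero on $O$. The function $\psi_O=\sum_{j\in I_O}\psi_j$ takes values in $[0,1]$, equals $1$ on $O$, and vanishes on $V_O$.

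Put $h_O=2C_2\lambda_Ok_O$, and let $s^O$ be the vector equal to $2^{\alpha n}n^3h_O$ on $I_O$ and to zero elsewhere. Then $f_{\xi+s^O}=f_\xi+h_O\psi_O$, and by the definition of $\lambda_O$,
\begin{equation}\label{eq:cost}
\sum_js^O_j\le C\,|O|\,\Delta_O^{-\alpha}\,k_O^4\,\lambda_O\le C.
\end{equation}

Let $\xi\in A_O$ and $f=\phi+f_\xi$. If $P\neq O$ is a prime closed orbit, then $\mu_P(V_O)>0$ by Lemma \ref{lem:cores}. So Proposition \ref{prop:surgery} gives
$$\int(f+h_O\psi_O)\,d\mu_P\le\overline f(O)+\frac{h_O}2\mu_P(V_O)+h_O(1-\mu_P(V_O))<\int(f+h_O\psi_O)\,d\mu_O.$$
In other words, for every $\xi'\in A_O+s^O$, the potential $\phi+f_{\xi'}$ has a strictly larger average on $O$ than on any other prime closed orbit. The sets $A_O+s^O$, $O\in\cO_R$, are therefore pairwise disjoint. By \eqref{eq:shift} and \eqref{eq:cost},
$$\sum_{O\in\cO_R}\PP(A_O)\le e^C\sum_{O\in\cO_R}\PP(A_O+s^O)\le e^C.$$

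By the Borel--Cantelli lemma, almost every $\xi$ lies in only finitely many of the sets $A_O$. By Proposition \ref{prop:cand}, every $\xi\in\Xi$ with $\phi+f_\xi\in\cG_R\setminus\cP$ lies in infinitely many. Hence $\nu((\cG_R\setminus\cP)-\phi)=0$. Since $\nu$ does not depend on $\phi$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:b}]
We have
$$\cE\setminus\cL\subseteq(\cE\setminus\cG)\cup(\cP\setminus\cL)\cup\bigcup_{R\ge1}(\cG_R\setminus\cP).$$
The sets on the right are shy by Propositions \ref{prop:gap}, \ref{prop:lock} and \ref{prop:shy}, so $\cE\setminus\cL$ is shy. The set $\cL$ is open by definition and contained in $\cE$, so $\cL\subseteq\operatorname{int}\cE=\cG$. Finally, $\cG$ is open and dense, and the shy set $\cG\setminus\cL$ has empty interior. Hence $\cL$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:c}]
If $M$ is convex cocompact, then $\cE=C^\alpha$ and Theorem \ref{main:b}(2) applies. Otherwise, by Proposition \ref{prop:gap}, the support of any compactly supported probability measure has a translate inside $C^\alpha\setminus\cE$. So this set is not shy.
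\end{proof}

\section{Ground states at zero temperature}\label{sec:zero}

Assume now that the curvature is pinched and has bounded first derivatives. Then the entropies $h(\mu)$ of the measures $\mu\in\M(\g)$ have a finite supremum $h_{top}$. The pressure $P_{top}(f)$ is the supremum of $h(\mu)+\int f\,d\mu$, and an equilibrium state is a measure attaining it. The pressure at infinity $P_\infty(f)$ is the largest limit of the same quantity along sequences that converge vaguely to zero. By \cite[Theorems 1.2 and 1.4]{gst} and \cite[Theorem 6.1]{pps}, a bounded H\"older potential with $P_\infty(f)<P_{top}(f)$ has a unique equilibrium state. For convex cocompact manifolds this is classical and needs no hypothesis at infinity.

\begin{proof}[Proof of Corollary \ref{main:d}]
Let $\phi\in\cG$. For large $t$,
$$P_\infty(t\phi)\le h_{top}+t\beta_\infty(\phi)<t\beta(\phi)\le P_{top}(t\phi),$$
so $m_{t\phi}$ exists and is unique. It satisfies $\int\phi\,dm_{t\phi}\ge\beta(\phi)-h_{top}/t$. As at the end of the proof of Theorem \ref{main:a}, every vague accumulation point is a maximizing probability measure. If $\phi\in\cL$, there is only one such measure and it is periodic, so $m_{t\phi}$ converges to it.
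\end{proof}

\end{document}
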